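\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\newcommand{\BUC}{{\rm BUC}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof for the Muskat problem with surface tension]{A short proof of well-posedness for the Muskat problem with surface tension in subcritical $L_p$-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A.-V. Matioc and B.-V. Matioc on the well-posedness of the Muskat problem with surface tension and equal viscosities in $W^s_p(\R)$, $s\in(1+1/p,2)$, including the smoothing property and the criterion for global existence.
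The equation is treated in $W^{-1}_p(\R)$, where its parabolicity follows from Young's inequality and Mikhlin's theorem.
The proof covers all $p\in(1,\infty)$ and shows that the solutions are real-analytic at positive times.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec:0}

The subject of this paper is the nonlocal equation
\begin{subequations}\label{P}
\begin{equation}\label{P:1}
\p_tf(t,x)=\frac{k}{2\pi\mu}\PV\int_\R\frac{y+\p_xf(t,x)\delta_{[x,y]}f(t)}{y^2+(\delta_{[x,y]}f(t))^2}\,\p_x(\sigma\kappa(f)-\Delta_\rho f)(t,x-y)\,dy
\end{equation}
for $t>0$ and $x\in\R$, supplemented by the initial condition
\begin{equation}\label{P:2}
f(0,\cdot)=f_0.
\end{equation}
\end{subequations}
Here $\delta_{[x,y]}f:=f(x)-f(x-y)$ and $\kappa(f):=f''/(1+f'^2)^{3/2}$, where primes denote spatial derivatives.
The graph of $f(t)$ is the interface between two fluids of the same viscosity $\mu>0$ which fill a planar porous medium of permeability $k>0$.
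The constant $\sigma>0$ measures the surface tension, and $\Delta_\rho\in\R$ is the density jump multiplied by the gravitational acceleration.
For the derivation of \eqref{P} from Muskat's model \cite{Mu34} we refer to \cite{MBV19}.

The well-posedness theory has moved step by step towards the spaces $W^{1+1/p}_p(\R)$, which are critical with respect to scaling.
Regular periodic data were treated in \cite{A14}, data in $H^s(\R)$ with $s\in(2,3)$ in \cite{MBV19}, and all subcritical $L_2$-based spaces in \cite{Ngu20}.
A.-V. Matioc and B.-V. Matioc \cite{MM21} proved well-posedness, smoothing, and a criterion for global existence in $W^s_p(\R)$ for $p\in(1,2]$ and $s\in(1+1/p,2)$.
In \cite{MM23} they wrote the right side of the equation as a derivative, and so reached all $p\in(1,\infty)$ and also unequal viscosities.
The main theorem of \cite{MM23} asserts uniqueness under an additional H\"older condition in time and does not include the criterion for global existence.
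Results in critical or nearly critical spaces can be found in \cite{CHN24,CHN26a,CHN26b,La24}.

The papers \cite{MM21,MM23} are the closest to the present one.
Both realize the equation in a fractional Sobolev space of negative order.
They use partitions of unity, and fractional estimates for a family of multilinear singular integrals whose $L_p$-boundedness rests on a deep theorem on operators of Calder\'on type \cite{TM86}.
Our aim is to prove the following result without any of these tools.

\begin{thm}\label{MT1}
Let $p\in(1,\infty)$ and $1+1/p<\ov s<s<2$.
For every $f_0\in W^s_p(\R)$ there is a unique maximal solution $f=f(\,\cdot\,;f_0)$ to \eqref{P} with
\begin{equation}\label{class}
f\in {\rm C}([0,T^+),W^s_p(\R))\cap{\rm C}((0,T^+),W^{\ov s+1}_p(\R))\cap{\rm C}^1((0,T^+),W^{\ov s-2}_p(\R)),
\end{equation}
where $T^+=T^+(f_0)\in(0,\infty]$. In addition:
\begin{itemize}
\item[(i)] The map $[(t,f_0)\mapsto f(t;f_0)]$ is a continuous semiflow on $W^s_p(\R)$;
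\item[(ii)] $f\in{\rm C}^\omega((0,T^+)\times\R,\R)\cap{\rm C}^\omega((0,T^+),W^n_p(\R))$ for all $n\in\N$;
\item[(iii)] $T^+=\infty$ provided that
\[
\sup_{[0,T^+)\cap[0,T]}\|f(t)\|_{W^s_p}<\infty\qquad\text{for all $T>0$.}
\]
\end{itemize}
\end{thm}

For $p\in(1,2]$, and with smoothness in place of real-analyticity ${\rm C}^\omega$, this is \cite[Theorem~1.1]{MM21}.
The improvement to ${\rm C}^\omega$ was anticipated there.
As in \cite{MM21}, the integral in \eqref{P:1} is defined for $f$ in the class \eqref{class} by continuous extension, see the comment after Lemma~\ref{L:2}.

Like \cite{MM21,MM23}, we apply Amann's abstract theory of quasilinear parabolic problems, and we adopt the derivative form of the equation from \cite{MM23}.
The verification of the hypotheses of this theory, which occupies most of \cite{MM21}, becomes short for three reasons.

First, we work with the pair $(W^{-1}_p(\R),W^2_p(\R))$.
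The integral operators then have to be estimated only in $L_p(\R)$, and the interface enters the estimates only through a H\"older norm.

Second, we keep the kernel in \eqref{P:1} in one piece.
It differs from the kernel of the Hilbert transform by an integrable function.
This is a classical observation, which also underlies the small-scale decomposition in \cite{HLS94,A14}.

Third, the resolvent equation can be rewritten so that the variable coefficient multiplies only the term of order zero.
We freeze this coefficient at a point and evaluate the resulting convolution formula at the same point.
This variant of Levi's method was used for Schauder estimates by Chen, Hu, and Nguyen \cite{CHN24}.
Here it yields $L_p$-resolvent estimates which are uniform on bounded sets, and (iii) follows from this uniformity.

\subsection*{Notation}
Throughout, $p\in(1,\infty)$, $1/p+1/p'=1$, and $\|\cdot\|_q$ is the $L_q$-norm.
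We write $W^r_p(\R)$ for the Sobolev--Slobodeckij spaces, with $W^r_p(\R):=(W^{-r}_{p'}(\R))'$ for $r<0$.
Spaces are complexified in statements on resolvents.
For $\gamma\in(0,1)$, the space $\BUC^{1+\gamma}(\R)$ consists of the real-valued ${\rm C}^1$-functions with
\[
\|f\|_{\BUC^{1+\gamma}}:=\|f\|_\infty+\|f'\|_\infty+\sup_{x\neq z}\frac{|f'(x)-f'(z)|}{|x-z|^\gamma}<\infty.
\]
We use the following standard facts, cf. \cite{Tr83}.
\begin{itemize}
\item[(F1)] If $r\in(1+1/p,2)$, then
\[
(W^{-1}_p(\R),W^2_p(\R))_{(r+1)/3,p}=W^r_p(\R)\hookrightarrow\BUC^{r-1/p}(\R),
\]
where $(\cdot,\cdot)_{\theta,p}$ is the real interpolation functor.
\item[(F2)] Each $\varphi\in W^{-1}_p(\R)$ has the form $\varphi=\varphi_0+\varphi_1'$ with $\|\varphi_0\|_p+\|\varphi_1\|_p\leq C\|\varphi\|_{W^{-1}_p}$.
\item[(F3)] $\|h\|_{W^2_p}\leq C(\|h''\|_p+\|h\|_p)$ and $\|h\|_p\leq C\|h\|_{W^{-1}_p}^{2/3}\|h\|_{W^2_p}^{1/3}$ for $h\in W^2_p(\R)$.
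\item[(F4)] (Mikhlin) If $q\in{\rm C}^1(\R\setminus\{0\})$ and $|q(\xi)|+|\xi q'(\xi)|\leq A$, then the Fourier multiplier with symbol $q$ is bounded on $W^n_p(\R)$, $n\in\Z$, with norm at most $C(n,p)A$.
\end{itemize}
In particular, (F4) applies to the Hilbert transform $H$, whose kernel is $1/(\pi y)$.
We set $\Lambda:=H\circ(d/dx)$, which is the multiplier with symbol $|\xi|$.

Let $E_1\hookrightarrow E_0$ be a dense embedding of Banach spaces.
Then $\kH(E_1,E_0)$ denotes the set of $A\in\kL(E_1,E_0)$ such that $-A$ generates a strongly continuous analytic semigroup on $E_0$.
By \cite[Theorem~I.1.2.2]{Am95}, it is the union of the sets $\kH(E_1,E_0,\kappa_0,\omega)$, $\kappa_0\geq1$, $\omega>0$, which consist of those $A$ for which $\omega+A:E_1\to E_0$ is an isomorphism and
\[
\kappa_0^{-1}\leq\frac{\|(\lambda+A)h\|_{E_0}}{|\lambda|\,\|h\|_{E_0}+\|h\|_{E_1}}\leq\kappa_0\qquad\text{for $\re\lambda\geq\omega$ and $0\neq h\in E_1$.}
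\]

\subsection*{Outline}
Section~\ref{Sec:1} separates the Hilbert transform from the kernel in \eqref{P:1} and estimates the remainder.
In Section~\ref{Sec:2} we prove parabolicity, see Theorem~\ref{T:GP}, and deduce Theorem~\ref{MT1}.

\section{A weakly singular integral operator}\label{Sec:1}

We rescale time so that $k\sigma/(2\mu)=1$ and put $\Theta:=\Delta_\rho/\sigma$. Then \eqref{P:1} reads
\begin{equation}\label{P'}
\frac{df}{dt}=\bB(f)[(\kappa(f)-\Theta f)'],
\end{equation}
where
\[
\bB(f)[w](x):=\frac1\pi\PV\int_\R\frac{(x-z)+f'(x)(f(x)-f(z))}{(x-z)^2+(f(x)-f(z))^2}\,w(z)\,dz.
\]
Let $\gamma\in(0,1)$ and $f\in\BUC^{1+\gamma}(\R)$. We define continuous functions on $\R^2$ by
\[
Q(x,z):=\frac{f(x)-f(z)}{x-z},\qquad Q(x,x):=f'(x),\qquad L:=\frac1{2\pi}\ln(1+Q^2).
\]
The kernel of $\bB(f)$ equals
\begin{equation}\label{ker}
\frac1{2\pi}\p_x\ln\big((x-z)^2(1+Q^2)\big)=\frac1{\pi(x-z)}+\p_xL(x,z).
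\end{equation}
With $y:=x-z\neq0$ we have
\begin{equation}\label{dQ}
\p_xQ=\frac{f'(x)-Q}{y},\qquad\p_zQ=\frac{Q-f'(z)}{y},\qquad\p_x\p_zQ=\frac{\p_xQ-\p_zQ}{y}.
\end{equation}
Since $f$ is bounded and $Q$ is the mean value of $f'$ between $z$ and $x$, it follows that
\begin{equation}\label{estQ}
\begin{aligned}
|Q|&\leq2\|f\|_{\BUC^{1+\gamma}}\min\{1,|y|^{-1}\},\\
|\p_xQ|+|\p_zQ|&\leq4\|f\|_{\BUC^{1+\gamma}}\min\{|y|^{\gamma-1},|y|^{-1}\}.
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{estL}
|\p_xL|+|\p_zL|\leq C\|f\|_{\BUC^{1+\gamma}}^2\,m(y),\qquad m(y):=\min\{|y|^{\gamma-1},|y|^{-2}\},
\end{equation}
and $m\in L_1(\R)$. By Young's inequality, both $\bB(f)-H$ and the operator
\[
\bK(f)[w](x):=-\int_\R\p_zL(x,z)\,w(z)\,dz
\]
are therefore bounded on $L_p(\R)$. We need three properties of $\bK$.

\begin{lemma}\label{L:1}
The maps $\bK:\BUC^{1+\gamma}(\R)\to\kL(L_p(\R))$ and
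\[
[f\mapsto(1+f'^2)^{-3/2}]:\BUC^{1+\gamma}(\R)\to L_\infty(\R)
\]
are real-analytic, and they are Lipschitz continuous on bounded sets.
\end{lemma}
\begin{proof}
For $a>0$ the function $(1+\zeta^2)^{-a}$ is holomorphic and bounded in the strip $|{\rm Im}\,\zeta|<1/2$.
By Cauchy's estimates, $[u\mapsto(1+u^2)^{-a}]$ is thus real-analytic and Lipschitz continuous on every real $L_\infty$-space.
This settles the second map. For the first one we write
\[
\p_zL=\frac{m(y)}{\pi}\cdot\frac{1}{1+Q^2}\cdot\frac{Q\,\p_zQ}{m(y)}.
\]
By \eqref{estQ}, $[f\mapsto Q]$ is a bounded linear map and $[f\mapsto Q\,\p_zQ/m(y)]$ is a bounded quadratic map into $L_\infty(\R^2)$.
It remains to note that, for $\phi\in L_\infty(\R^2)$, the operator with kernel $m(x-z)\phi(x,z)$ has norm at most $\|m\|_1\|\phi\|_\infty$ in $\kL(L_p(\R))$.
\end{proof}

The next identity appears, for more regular $f$ and with a different proof, in the proof of \cite[Lemma~3.6]{MM21} and in \cite[Proposition~2.3]{MM23}.

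\begin{lemma}\label{L:2}
If $f\in\BUC^{1+\gamma}(\R)$ and $w\in W^1_p(\R)$, then
\begin{equation}\label{div}
\bB(f)[w']=\big((H+\bK(f))[w]\big)'.
\end{equation}
\end{lemma}
\begin{proof}
Both sides define bounded operators from $W^1_p(\R)$ to $W^{-1}_p(\R)$, so we may take $w\in{\rm C}^\infty_0(\R)$.
The function $L$ is continuous, it is ${\rm C}^1$ off the diagonal, and it satisfies \eqref{estL}.
Hence it is absolutely continuous in each variable.
Integration by parts gives $\bK(f)[w](x)=\int_\R L(x,z)w'(z)\,dz$.
By Fubini's theorem, the weak derivative of this function is $\int_\R\p_xL(x,z)w'(z)\,dz$, which equals $(\bB(f)-H)[w'](x)$ by \eqref{ker}.
\end{proof}

The right side of \eqref{div} extends $[w\mapsto\bB(f)[w']]$ to a bounded operator from $L_p(\R)$ to $W^{-1}_p(\R)$.
This gives a meaning to \eqref{P'} whenever $f(t)\in W^2_p(\R)$.
In \cite{MM21}, $\bB(f)$ is instead extended continuously to $W^{\ov s-2}_p(\R)$ and applied to $w'$ with $w\in W^{\ov s-1}_p(\R)$.
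Approximating $w$ in $W^{\ov s-1}_p(\R)$ by test functions, we see that the two definitions agree.

The last lemma expresses that $\bK(f)$ is of lower order than $H$.

\begin{lemma}\label{L:3}
Let $\|f\|_{\BUC^{1+\gamma}}\leq M$ and $\e\in(0,1]$. Then $\bK(f)=\bK_1+\bK_2$, where
\[
\|\bK_1[w]\|_p+\e\|(\bK_2[w])'\|_p\leq C\e^\gamma\|w\|_p,\qquad w\in L_p(\R),
\]
and $C$ depends only on $M$ and $\gamma$.
\end{lemma}
\begin{proof}
From \eqref{dQ}--\eqref{estL} we get $|\p_zL|\leq C|y|^{\gamma-1}$ and
\[
|\p_x\p_zL|\leq|\p_xQ|\,|\p_zQ|+|\p_x\p_zQ|\leq C|y|^{\gamma-2}.
\]
Fix $\chi\in{\rm C}^\infty(\R,[0,1])$ with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$.
Let $\bK_2$ have the kernel $-\chi(y/\e)\p_zL$, and set $\bK_1:=\bK(f)-\bK_2$.
The kernel of $\bK_1$ is bounded by $C|y|^{\gamma-1}{\bf 1}_{\{|y|\leq2\e\}}$, and the $x$-derivative of the kernel of $\bK_2$ is bounded by $C|y|^{\gamma-2}{\bf 1}_{\{|y|\geq\e\}}$.
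These majorants have $L_1$-norms $C\e^\gamma$ and $C\e^{\gamma-1}$, and Young's inequality gives the claim.
\end{proof}

\section{A parabolic framework for the Muskat problem}\label{Sec:2}

By Lemma~\ref{L:2}, the problem \eqref{P} takes the quasilinear form
\begin{equation}\label{AF}
\frac{df}{dt}=\Phi(f)[f],\quad t>0,\qquad f(0)=f_0,
\end{equation}
where
\[
\Phi(f)[h]:=\Big((H+\bK(f))\Big[\frac{h''}{(1+f'^2)^{3/2}}-\Theta h\Big]\Big)'.
\]
Lemma~\ref{L:1} shows that
\begin{equation}\label{goal1}
\Phi\in{\rm C}^\omega\big(\BUC^{1+\gamma}(\R),\kL(W^2_p(\R),W^{-1}_p(\R))\big)
\end{equation}
and that $\Phi$ is Lipschitz continuous, hence bounded, on bounded sets.
To prove that $\Phi(f)$ generates an analytic semigroup we begin with the model operator $-\Lambda^3$.

\begin{lemma}\label{L:FM}
Let $\re\lambda\geq1$ and $\e:=|\lambda|^{-1/3}$.
Then $\lambda+\Lambda^3:W^{n+3}_p(\R)\to W^n_p(\R)$ is an isomorphism for all $n\in\Z$.
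Moreover, for $u,\,u_0,\,u_1\in L_p(\R)$,
\begin{align}
&\|(\lambda+\Lambda^3)^{-1}[u_0''+u_1''']\|_p\leq C(\e\|u_0\|_p+\|u_1\|_p),\label{FM1}\\
&\lambda(\lambda+\Lambda^3)^{-1}[u]=\Gamma_\lambda*u,\qquad\text{where}\quad|\Gamma_\lambda(y)|\leq\frac{C\e}{\e^2+y^2},\label{FM2}
\end{align}
and $C$ depends only on $p$.
\end{lemma}
\begin{proof}
Since $|\lambda+|\xi|^3|\geq(|\lambda|+|\xi|^3)/\sqrt2$, the symbols
\[
\frac{(1+\xi^2)^{3/2}}{\lambda+|\xi|^3},\qquad\frac{|\lambda|^{1/3}\xi^2}{\lambda+|\xi|^3},\qquad\frac{\xi^3}{\lambda+|\xi|^3}
\]
satisfy the condition in (F4) uniformly in $\lambda$. This proves the first claim and \eqref{FM1}.
The operator in \eqref{FM2} has the symbol $q(\e\xi)$, where $q(\xi):=\zeta/(\zeta+|\xi|^3)$ and $\zeta:=\lambda/|\lambda|$.
We have $q\in{\rm C}^2(\R)$ and $\|q\|_1+\|q''\|_1\leq C$ uniformly in $\zeta$.
The inverse Fourier transform of $q$ therefore satisfies $(1+y^2)|\check q(y)|\leq C$, and $\Gamma_\lambda(y)=\e^{-1}\check q(y/\e)$.
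\end{proof}

The following theorem is the core of the paper.

\begin{thm}\label{T:GP}
Given $\gamma\in(0,1)$ and $M>0$, there are $\kappa_0,\,\omega\geq1$ such that
\[
-\Phi(f)\in\kH(W^2_p(\R),W^{-1}_p(\R),\kappa_0,\omega)\qquad\text{whenever $\|f\|_{\BUC^{1+\gamma}}\leq M$.}
\]
\end{thm}
\begin{proof}
The constants $C$ below depend only on $p$, $\gamma$, $M$, and an upper bound for $|\Theta|$.
The function $b:=(1+f'^2)^{3/2}$ satisfies
\begin{equation}\label{estb}
1\leq b(x)\leq C,\qquad|b(x)-b(x-y)|\leq C|y|^\gamma,\qquad x,\,y\in\R.
\end{equation}
Given $\re\lambda\geq1$ and $h\in W^2_p(\R)$, we set
\[
\e:=|\lambda|^{-1/3},\qquad\varphi:=(\lambda-\Phi(f))[h],\qquad w:=h''/b.
\]

\noindent{\em Step 1: An equation for $w$.}
Write $\varphi=\varphi_0+\varphi_1'$ as in (F2) and $\bK(f)=\bK_1+\bK_2$ as in Lemma~\ref{L:3}. Then
\begin{equation}\label{eqh}
\lambda h-\Lambda w=u_0+u_1',
\end{equation}
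where
\[
u_0:=\varphi_0+(\bK_2[w])',\qquad u_1:=\varphi_1+\bK_1[w]-\Theta(H+\bK(f))[h].
\]
By \eqref{FM1} and Lemma~\ref{L:3}, the function $G:=(\lambda+\Lambda^3)^{-1}[u_0''+u_1''']$ satisfies
\begin{equation}\label{estG}
\|G\|_p\leq C\big(\|\varphi\|_{W^{-1}_p}+\|h\|_p+\e^\gamma\|w\|_p\big).
\end{equation}
We differentiate \eqref{eqh} twice and use $d^2/dx^2=-\Lambda^2$ to obtain
\begin{equation}\label{eqw}
\lambda bw+\Lambda^3w=(\lambda+\Lambda^3)G\qquad\text{in $W^{-3}_p(\R)$.}
\end{equation}

\noindent{\em Step 2: Freezing the coefficient.}
Let $v:=w-G\in L_p(\R)$. For every constant $c\geq1$, equation \eqref{eqw} can be rearranged as
\[
(c\lambda+\Lambda^3)v=\lambda\big((c-b)w+(1-c)G\big),
\]
and \eqref{FM2} gives
\begin{equation}\label{rep}
v=c^{-1}\,\Gamma_{c\lambda}*\big((c-b)w+(1-c)G\big).
\end{equation}
The right side is continuous, being the convolution of a function in $L_{p'}(\R)$ with one in $L_p(\R)$.
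Hence the continuous representative of $v$ satisfies \eqref{rep} at every point and for every $c\geq1$.
At the point $x$ we may thus choose $c=b(x)$. In view of \eqref{FM2} and \eqref{estb}, this yields
\[
|v(x)|\leq C\int_\R\frac{\e}{\e^2+y^2}\big(|y|^\gamma|w(x-y)|+|G(x-y)|\big)\,dy,\qquad x\in\R.
\]
As $\gamma<1$, Young's inequality shows that $\|v\|_p\leq C(\e^\gamma\|w\|_p+\|G\|_p)$.
Since $w=v+G$, we conclude from \eqref{estG} that
\begin{equation}\label{estw}
\|w\|_p\leq C\big(\|\varphi\|_{W^{-1}_p}+\|h\|_p+\e^\gamma\|w\|_p\big).
\end{equation}

\noindent{\em Step 3: Conclusion.}
Let $X:=|\lambda|\,\|h\|_{W^{-1}_p}+\|h\|_{W^2_p}$.
Then $\|w\|_p\leq X$ and, by (F3), $\|h\|_p\leq C\e^2X$.
The relation $\lambda h=\varphi+\Phi(f)[h]$, (F3), and \eqref{estw} now lead to
\[
X\leq\|\varphi\|_{W^{-1}_p}+C(\|w\|_p+\|h\|_p)\leq C\|\varphi\|_{W^{-1}_p}+C\e^\gamma X.
\]
If $\re\lambda\geq\omega$ and $\omega$ is large, the last term can be absorbed, so that $X\leq C\|\varphi\|_{W^{-1}_p}$.
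The converse inequality $\|\varphi\|_{W^{-1}_p}\leq CX$ is clear.

These estimates hold with the same constants when $(f,\Theta)$ is replaced by $(\tau f,\tau\Theta)$, $\tau\in[0,1]$.
By Lemma~\ref{L:1}, this replacement defines a continuous path in $\kL(W^2_p(\R),W^{-1}_p(\R))$ from the isomorphism $\omega+\Lambda^3$ to $\omega-\Phi(f)$.
The method of continuity shows that $\omega-\Phi(f)$ is an isomorphism too.
\end{proof}

We next state the abstract results that we use.
Let $E_1\hookrightarrow E_0$ be a dense embedding of Banach spaces, let $E_\theta:=(E_0,E_1)_{\theta,p}$, and let $0<\beta<\alpha<1$.
By a \emph{classical solution} on $[0,T)$ to
\begin{equation}\label{QP}
\frac{du}{dt}=\Psi(u)[u],\quad t>0,\qquad u(0)=u_0,
\end{equation}
we mean a solution in ${\rm C}([0,T),E_\alpha)\cap{\rm C}((0,T),E_1)\cap{\rm C}^1((0,T),E_0)$.

\begin{thm}[Amann]\label{T:A}
Let $-\Psi\in{\rm C}^\omega(E_\beta,\kH(E_1,E_0))$.
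\begin{itemize}
\item[(a)] For each $u_0\in E_\alpha$, the problem \eqref{QP} has a maximal classical solution $u(\,\cdot\,;u_0)$, defined on $[0,T^+(u_0))$, which is locally $(\alpha-\beta)$-H\"older continuous on this interval with values in $E_\beta$.
Every classical solution which is locally H\"older continuous from $[0,T)$ to $E_\beta$ is a restriction of $u(\,\cdot\,;u_0)$.
\item[(b)] The map $[(t,u_0)\mapsto u(t;u_0)]$ is a semiflow on $E_\alpha$. In particular, its domain is open in $[0,\infty)\times E_\alpha$ and it is continuous with values in $E_\alpha$.
It is real-analytic on the part of its domain where $t>0$.
\item[(c)] If the range of $u(\,\cdot\,;u_0)$ is relatively compact in $E_\alpha$, then $T^+(u_0)=\infty$.
\end{itemize}
For linear problems the following holds.
\begin{itemize}
\item[(d)] Given $\kappa_0\geq1$, $\omega,\,\ell>0$, and $\eta\in(0,1)$, there is $C_0>0$ with the following property.
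If $T\leq1$, if $-A:[0,T]\to\kH(E_1,E_0,\kappa_0,\omega)$ has $\eta$-H\"older seminorm at most $\ell$ in $\kL(E_1,E_0)$, and if $u\in{\rm C}([0,T],E_1)\cap{\rm C}^1([0,T],E_0)$ solves $du/dt=A(t)u$, then
\[
\|u(t)-u(t')\|_{E_\beta}\leq C_0|t-t'|^{\alpha-\beta}\|u(0)\|_{E_\alpha},\qquad t,\,t'\in[0,T].
\]
\end{itemize}
\end{thm}

Parts (a)--(c) come from \cite[Section~12]{Am93} and \cite{Am88}. We have stated them in the form given in \cite[Theorem~1.1 and Remark~1.2~(iii)]{MW20}.
Part (d) is \cite[Theorem~II.5.3.1]{Am95}, one of the linear estimates on which the proof of (a) is based.

In the proof below, uniqueness is obtained by restarting the solution at a small positive time, a device familiar from semilinear heat equations \cite{BC96}.
For (ii) we use Angenent's parameter trick \cite{An90}, which was applied to the Muskat problem in \cite{MBV19}.

\begin{proof}[Proof of Theorem~\ref{MT1}]
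{\em Step 1: The H\"older condition in Theorem~\ref{T:A}~(a) is automatic.}
Let $u$ be any classical solution to \eqref{QP} on $[0,T)$.
On $(0,T)$ it is locally Lipschitz continuous in $E_0$ and locally bounded in $E_1$, hence locally $(1-\beta)$-H\"older continuous in $E_\beta$ by interpolation.
Therefore
\[
u(t+\tau)=u(t;u(\tau))\qquad\text{for $0<\tau<T$ and $0\leq t<T-\tau$.}
\]
Letting $\tau\to0$ and using (b), we find that $u(t)=u(t;u_0)$ for $t<\min\{T,T^+(u_0)\}$.
Thus $u$ is H\"older continuous in $E_\beta$ also near $t=0$.
By (a), every classical solution is a restriction of $u(\,\cdot\,;u_0)$.\medskip

\noindent{\em Step 2: Classical solutions and (i).}
We choose
\[
E_0:=W^{-1}_p(\R),\quad E_1:=W^2_p(\R),\quad\alpha:=\frac{s+1}3,\quad\beta:=\frac{\ov s+1}3,\quad\gamma:=\ov s-1-\frac1p.
\]
By (F1), $E_\alpha=W^s_p(\R)$ and $E_\beta=W^{\ov s}_p(\R)\hookrightarrow\BUC^{1+\gamma}(\R)$.
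In view of \eqref{goal1} and Theorem~\ref{T:GP}, Theorem~\ref{T:A} applies with $\Psi=\Phi$.
Hence \eqref{AF} has a unique maximal classical solution $f=f(\,\cdot\,;f_0)$, defined on $[0,T^+)$, and these solutions satisfy (i).\medskip

\noindent{\em Step 3: Proof of (ii), and the class \eqref{class}.}
On the pair $(E_0\times\R,E_1\times\R)$ we consider
\[
\Psi(u,a)[(h,c)]:=(\Phi(u)[h]+ah',0),\qquad(u,a)\in E_\beta\times\R.
\]
By (F3), for each $\nu>0$ we have $\|h'\|_{E_0}\leq\|h\|_p\leq\nu\|h\|_{E_1}+C(\nu)\|h\|_{E_0}$.
The term $ah'$ therefore does not affect the generator property \cite[Theorem~I.1.3.1]{Am95}, and Theorem~\ref{T:A} applies to $\Psi$.

Translations form a strongly continuous group on $E_0$, $E_\alpha$, and $E_1$, and \eqref{AF} is invariant under them.
For each $a\in\R$, the function $[t\mapsto(f(t,\cdot+at),a)]$ is thus a classical solution to \eqref{QP} on $[0,T^+)$ with initial value $(f_0,a)$.
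By Step~1 and (b), the map $[(t,a)\mapsto f(t,\cdot+at)]$ is real-analytic from $(0,T^+)\times\R$ to $W^s_p(\R)$.
Substituting $a=x/t$, we see that
\[
F:(0,T^+)\times\R\to W^s_p(\R),\qquad F(t,x):=f(t,\cdot+x),
\]
is real-analytic as well.
Evaluation at $0$ is a bounded functional on $W^s_p(\R)$, and it sends $F(t,x)$ to $f(t,x)$.
Moreover, $\p_x^nF(t,0)$ is the $n$th distributional derivative of $f(t)$.
These two facts prove (ii).

In particular, $f$ belongs to the class \eqref{class}.
Conversely, every solution in that class is a classical solution, because $W^{\ov s+1}_p(\R)\hookrightarrow E_1$ and $W^{\ov s-2}_p(\R)\hookrightarrow E_0$, and so it is a restriction of $f$.
This proves the existence and uniqueness claim.
By (ii) and Lemma~\ref{L:2}, equation \eqref{P:1} also holds pointwise, both of its sides being continuous in $x$.\medskip

\noindent{\em Step 4: Proof of (iii).}
Suppose that $T^+<\infty$ and that $f$ is bounded in $W^s_p(\R)$.
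Choose $\wt s\in(1+1/p,\ov s)$ and repeat Steps~2 and~3 with $(\ov s,\wt s)$ in place of $(s,\ov s)$; the spaces $E_0$ and $E_1$ do not change.
We obtain a maximal classical solution $\ov f$ in the phase space $W^{\ov s}_p(\R)$, and $\ov f$ extends $f$ by Step~1.
By (ii), $\ov f$ is continuous in $W^s_p(\R)$ at positive times, so the maximality of $f$ implies that $\ov f=f$.
Lemma~\ref{L:UC} below shows that the range of $\ov f$ is relatively compact in $W^{\ov s}_p(\R)$.
Now (c) gives $T^+=\infty$, a contradiction.
\end{proof}

It remains to prove the lemma invoked in Step~4. We keep the notation of Step~2.

\begin{lemma}\label{L:UC}
If $T^+<\infty$ and $\|f(t)\|_{W^s_p}\leq M$ for all $t\in[0,T^+)$, then $f(t)$ converges in $W^{\ov s}_p(\R)$ as $t\to T^+$.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:GP} and the Lipschitz continuity of $\Phi$ on bounded sets, there are constants $\kappa_0,\,\omega,\,\ell$ such that $-\Phi(f(t))\in\kH(E_1,E_0,\kappa_0,\omega)$ and
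\[
\|\Phi(f(t))-\Phi(f(t'))\|_{\kL(E_1,E_0)}\leq\ell\|f(t)-f(t')\|_{E_\beta}\qquad\text{for all $t,\,t'\in[0,T^+)$.}
\]
Let $\eta:=(\alpha-\beta)/2$ and let $C_0$ be the constant in Theorem~\ref{T:A}~(d).
Fix $t_0\in(0,T^+)$ with $T^+-t_0\leq1$ and $C_0M(T^+-t_0)^\eta\leq1/2$.
For $t\in[t_0,T^+)$, let $N(t)$ be the $\eta$-H\"older seminorm of $f:[t_0,t]\to E_\beta$, with $N(t_0)=0$.
Since $f$ is locally $2\eta$-H\"older continuous in $E_\beta$, its $\eta$-H\"older quotient extends continuously by zero to the diagonal. Hence $N$ is continuous.

If $N(t)\leq1$, then (d) applies on $[0,t-t_0]$ with $A=\Phi(f(t_0+\cdot))$ and $u=f(t_0+\cdot)$, and it gives
\[
N(t)\leq C_0M(t-t_0)^\eta\leq1/2.
\]
By continuity, $N\leq1/2$ on all of $[t_0,T^+)$.
Thus $f:[t_0,T^+)\to W^{\ov s}_p(\R)$ is uniformly continuous, and the limit exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am88} H.~Amann, \emph{Dynamic theory of quasilinear parabolic equations. I. Abstract evolution equations}, Nonlinear Anal., 12 (1988), pp.~895--919.

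\bibitem{Am93} H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math. 133, Teubner, Stuttgart, 1993, pp.~9--126.

\bibitem{Am95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems. Vol. I}, Birkh\"auser, 1995.

\bibitem{A14} D.~M. Ambrose, \emph{The zero surface tension limit of two-dimensional interfacial Darcy flow}, J. Math. Fluid Mech., 16 (2014), pp.~105--143.

\bibitem{An90} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A, 115 (1990), pp.~91--107.

\bibitem{BC96} H.~Brezis and T.~Cazenave, \emph{A nonlinear heat equation with singular initial data}, J. Anal. Math., 68 (1996), pp.~277--304.

\bibitem{CHN24} K.~Chen, R.~Hu, and Q.-H. Nguyen, \emph{Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, arXiv:2407.05313.

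\bibitem{CHN26a} K.~Chen, R.~Hu, and Q.-H. Nguyen, \emph{Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics}, arXiv:2604.10682.

\bibitem{CHN26b} K.~Chen, R.~Hu, and Q.-H. Nguyen, \emph{Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension}, arXiv:2606.12388.

\bibitem{HLS94} T.~Y. Hou, J.~S. Lowengrub, and M.~J. Shelley, \emph{Removing the stiffness from interfacial flows with surface tension}, J. Comput. Phys., 114 (1994), pp.~312--338.

\bibitem{La24} O.~Lazar, \emph{Global well-posedness of arbitrarily large Lipschitz solutions for the Muskat problem with surface tension}, arXiv:2407.09444.

\bibitem{MM21} A.-V. Matioc and B.-V. Matioc, \emph{The Muskat problem with surface tension and equal viscosities in subcritical $L_p$-Sobolev spaces}, J. Elliptic Parabol. Equ., 7 (2021), pp.~635--670; arXiv:2010.12261.

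\bibitem{MM23} A.-V. Matioc and B.-V. Matioc, \emph{A new reformulation of the Muskat problem with surface tension}, J. Differential Equations, 350 (2023), pp.~308--335; arXiv:2203.13567.

\bibitem{MBV19} B.-V. Matioc, \emph{The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results}, Anal. PDE, 12 (2019), pp.~281--332.

\bibitem{MW20} B.-V. Matioc and Ch.~Walker, \emph{On the principle of linearized stability in interpolation spaces for quasilinear evolution equations}, Monatsh. Math., 191 (2020), pp.~615--634; arXiv:1804.10523.

\bibitem{TM86} T.~Murai, \emph{Boundedness of singular integral operators of Calder\'on type. VI}, Nagoya Math. J., 102 (1986), pp.~127--133.

\bibitem{Mu34} M.~Muskat, \emph{Two fluid systems in porous media. The encroachment of water into an oil sand}, Physics, 5 (1934), pp.~250--264.

\bibitem{Ngu20} H.~Q. Nguyen, \emph{On well-posedness of the Muskat problem with surface tension}, Adv. Math., 374 (2020), 107344.

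\bibitem{Tr83} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}
\end{document}
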